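\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[margin=2.7cm]{geometry}

\newcommand\cS{{\mathcal S}}
\newcommand\cK{{\mathrm k}}
\newcommand\cF{{\mathrm F}}
\newcommand\cR{{\mathcal R}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cM{{\mathcal M}}
\newcommand\cT{{\mathcal T}}
\newcommand\bbbz{{\mathbb Z}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\dg{\dagger}

\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Nijenhuis operators and the Jacobi identity\\ for rational difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two linearly independent skew-symmetric scalar rational difference operators $H$ and $K$ form a Hamiltonian pair if and only if $HK^{-1}$ is Nijenhuis. Neither operator is assumed to be Hamiltonian. This strengthens a theorem of Carpentier, Mikhailov and Wang, in which $K$ is Hamiltonian and $HK^{-1}$ is the ratio of a preHamiltonian pair. For any number of components we find the exact range of this phenomenon: a Nijenhuis operator $R$ forces the Jacobi identity on every $K$ such that $K$ and $RK$ are skew-symmetric if and only if $R$ has no multiple eigenvalue. When $K$ is known to be Hamiltonian, double eigenvalues may be allowed, but triple ones may not. We also give a Hamiltonian pair whose ratio is not the ratio of any preHamiltonian pair. The scalar theorem and the sufficiency of the eigenvalue condition hold for differential operators as well.
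\end{abstract}

\section{Introduction}

The Jacobi identity is usually the hardest thing to check when one wants to show that a differential--difference equation is bi-Hamiltonian in the sense of Magri \cite{Mag}. It is quadratic in the operator, and for a rational (pseudo--difference) operator it involves non-local expressions. It is classical that the ratio of two compatible Hamiltonian operators is a Nijenhuis operator \cite{GD,FF}. The opposite direction is the subject of the theory of Poisson--Nijenhuis structures \cite{MM,KSM} (see \cite{GKV} for a variational version). To obtain a Hamiltonian pair $K$, $RK$ that theory asks for four things: $K$ is Hamiltonian, $R$ is Nijenhuis, $RK$ is skew-symmetric, and a certain concomitant of $K$ and $R$ vanishes. On a finite dimensional manifold neither the first nor the last condition follows from the other three.

Carpentier, Mikhailov and Wang discovered that for scalar difference operators the concomitant need not be checked. Their main theorem \cite[Theorem 4]{CMW} reads as follows: if $A,B$ is a preHamiltonian pair, $K$ is a rational Hamiltonian operator and $AB^{-1}K$ is skew-symmetric, then $AB^{-1}K$ is Hamiltonian and compatible with $K$. The ratio of a preHamiltonian pair is always Nijenhuis \cite{CMWa}. Theorem 5 of \cite{CMW} states conversely that the ratio of a Hamiltonian pair is the ratio of a preHamiltonian pair, and the last section of that paper asserts that both theorems carry over to several components. (Numbered references to \cite{CMW} are to the arXiv version.)

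Two results for differential operators are close in spirit. Kersten, Krasil'shchik and Verbovetsky \cite{KKV} deduced from a theorem of Gessler \cite{Ges} that a variational bivector which is invariant under an evolution equation with nondegenerate symbol is Hamiltonian. Carpentier \cite{CarKN} derived the Jacobi identity for a rational operator from its invariance under an infinite dimensional space of flows. In the present paper no flow is needed.

As an illustration, take the Volterra chain $u_t=u(u_1-u_{-1})$, where $u_n=\cS^n u$ and $\cS$ is the shift. Its recursion operator
\[
R=u\cS+u+u_1+u\cS^{-1}+u(u_1-u_{-1})(\cS-1)^{-1}\frac1u
\]
is Nijenhuis, and $K=u(\cS-\cS^{-1})u$ solves the linear equations
\begin{equation}\label{lin}
K^\dg=-K,\qquad RK=KR^\dg .
\end{equation}
We shall see that this information alone makes $K$ Hamiltonian. In fact all rational solutions of \eqref{lin} are Hamiltonian and compatible with one another.

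The paper is organised as follows. In Section \ref{S2} we construct a space of rational trilinear forms, in which Schouten brackets and Nijenhuis torsions of rational operators take their values. We define the eigenvalues of a rational $\ell\times\ell$ matrix operator $R$. The basic case is that of a function $f$ such that $Rv=vf$ for a non-zero column $v$ of rational operators. We then prove a vanishing result for trilinear forms, which is the main new ingredient.

Section \ref{S3} contains the main results. After the definitions and three identities in Section \ref{S31}, we prove in Section \ref{S32}, for every $\ell$, that
\begin{quote}
{\it for a Nijenhuis operator $R$, all solutions $K$ of \eqref{lin} are Hamiltonian if and only if $R$ has no multiple eigenvalue.}
\end{quote}
If $K$ is assumed to be Hamiltonian, as it is in \cite{CMW}, then multiplicities up to two are harmless, and this bound is optimal. In particular, Theorem 4 of \cite{CMW} does not extend to matrix operators without an additional hypothesis. In Section \ref{S33} we turn to scalar operators, for which the eigenvalue condition holds as soon as $R$ is not a constant:
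\begin{quote}
{\it two linearly independent skew-symmetric scalar rational operators $H$ and $K$ form a Hamiltonian pair if and only if $HK^{-1}$ is Nijenhuis.}
\end{quote}
Thus the Hamiltonian hypothesis of \cite[Theorem 4]{CMW} can be deleted, and the preHamiltonian hypothesis can be replaced by the Nijenhuis property. The second change is a real one as well: we give a counterexample to \cite[Theorem 5]{CMW}. Section \ref{S4} contains applications to integrable lattices and the extension to differential operators.

\section{Rational operators and rational trilinear forms}\label{S2}

Let $\cK$ be a field of characteristic zero, and let $\cF$ be the field of rational functions over $\cK$ in the variables $u^\alpha_n$, $1\le\alpha\le\ell$, $n\in\bbbz$. The shift $\cS$ is the $\cK$-automorphism $u^\alpha_n\mapsto u^\alpha_{n+1}$, and we write $a_n=\cS^n(a)$. An element of $\cF$ lies in $\cK$ if it is algebraic over $\cK$, or if it is fixed by a non-zero power of $\cS$.

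We use the following facts from \cite[Section 2]{CMWa}. The ring $\cR=\cF[\cS,\cS^{-1}]$ of difference operators is a left and right Euclidean domain. Its skew field of fractions $\cQ$, whose elements are called rational operators, embeds in $\cF((\cS^{-1}))$. The adjoint $\dg$ is the anti-involution of $\cQ$ which fixes $\cF$ and inverts $\cS$. A non-zero difference operator has \emph{order} $(m,n)$ if $\cS^m$ and $\cS^n$ are the lowest and the highest power of $\cS$ in it. Orders add under multiplication, so they are defined for non-zero elements of $\cQ$ too. Like every Ore localisation, $\cQ$ is flat over $\cR$.

Put
\[
\cM_0={\rm Mat}_\ell(\cR),\qquad \cM={\rm Mat}_\ell(\cQ),\qquad V_0=\cR^\ell,\qquad V=\cQ^\ell .
\]
The elements of $V$ are columns. The ring $\cM$ acts on $V$ from the left and $\cQ$ acts from the right, both by composition of operators. A tensor product without a subscript is taken over $\cF$ with respect to the \emph{right} action. We denote by $\int$ the class modulo the image of $\cS-1$, and we put $\la a,b\ra=\int\sum_\alpha a^\alpha b^\alpha$.

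\begin{Def}
The space $\cT$ of \emph{rational trilinear forms} is the quotient of $V\otimes V\otimes V$ by the span of the elements
$v_1\cS\otimes v_2\cS\otimes v_3\cS-v_1\otimes v_2\otimes v_3$.
The space $\cT_0$ of \emph{local} forms is defined in the same way from $V_0$.
\end{Def}

We write the class of $v_1\otimes v_2\otimes v_3$ as
\[
\tau(a,b,c)=\smallint (v_1^\dg a)(v_2^\dg b)(v_3^\dg c),
\]
where $a,b,c$ are formal arguments. For $P\in\cM$, the form $\tau(Pa,b,c)$ is by definition the result of applying $P^\dg$ to the first factor, and similarly for the other two arguments. These three actions commute. The arguments may also be permuted.

A local form is a finite sum of terms $\int f a^\alpha_i b^\beta_j c^\gamma_k$ with $f\in\cF$. It can be written uniquely as $\la c,X(a,b)\ra$, where $X$ is a bidifference operator. We use the notation $\la c,X(a,b)\ra$ for arbitrary elements of $\cT$, and we define $PX$ by $\la c,PX(a,b)\ra=\la P^\dg c,X(a,b)\ra$.

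The space $V\otimes V$ is a right $\cR$-module, with $(v\otimes w)\cS=v\cS\otimes w\cS$. If $V^\dg$ denotes the left $\cR$-module of rows $v^\dg$, then the definition of $\cT$ says that
\begin{equation}\label{Tflat}
\cT\cong (V\otimes V)\otimes_\cR V^\dg,\qquad v_1\otimes v_2\otimes v_3\mapsto (v_2\otimes v_3)\otimes v_1^\dg .
\end{equation}
Note that $V^\dg\cong\cQ^\ell$ is a flat $\cR$-module.

The \emph{degree} of a non-zero local form is the largest value of $2k-i-j$ among its terms $\int f a^\alpha_i b^\beta_j c^\gamma_k$. We put $\deg 0=-\infty$.

\begin{Lem}\label{Ldeg}
The natural map $\cT_0\to\cT$ is injective. The degree extends to $\cT$, with finite values on non-zero forms, in such a way that $\deg(\tau+\tau')\le\max(\deg\tau,\deg\tau')$ and
\begin{equation}\label{degrule}
\deg\tau(Da,b,c)=\deg\tau(a,Db,c)=\deg\tau-m,\qquad \deg\tau(a,b,Dc)=\deg\tau+2n
\end{equation}
for every non-zero $D\in\cQ$ of order $(m,n)$. Substituting a matrix with entries in $\cK$ into an argument does not raise the degree.
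\end{Lem}

\begin{proof}
Let $\tau$ be local and $D\in\cR$. In each case of \eqref{degrule}, the part of highest degree is obtained from that of $\tau$ by substituting one extreme monomial of $D$. Monomials are invertible in $\cR$, so \eqref{degrule} holds. In particular, a non-zero local form stays non-zero under these substitutions.

Since $V=\cQ\otimes_\cR V_0$, the space $\cT$ is obtained from $\cT_0$ by Ore localisation with respect to each of the three commuting actions of $\cR$. Hence $\cT_0\to\cT$ is injective, and for every $\tau\in\cT$ there are non-zero $D,D',D''\in\cR$ such that $\tau(Da,D'b,D''c)$ is local. We define $\deg\tau$ from the degree of this local form by means of \eqref{degrule}. Passing to common multiples shows that the result does not depend on $D,D',D''$, and that it has the stated properties.
\end{proof}

For $P\in\cM_0$, let $P_*[x]$ be the Fr\'echet derivative of $P$ in the direction $x$. It defines the local form $\la a,P_*[c]b\ra$, and
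\begin{equation}\label{leib}
\begin{split}
\la a,(PP')_*[c]b\ra&=\la a,P_*[c]P'b\ra+\la P^\dg a,P'_*[c]b\ra,\\
\la a,(P^\dg)_*[c]b\ra&=\la b,P_*[c]a\ra .
\end{split}
\end{equation}
The first rule says that we have a derivation from $\cM_0$ to the $\cM$-bimodule $\cT$. Equivalently, we have a ring homomorphism from $\cM_0$ to the square-zero extension $\cM\oplus\cT$. It sends non-zero scalar operators to units, so it extends uniquely to $\cM$. Thus $\la a,P_*[c]b\ra\in\cT$ is defined for all $P\in\cM$ and satisfies the first rule. The second rule persists by uniqueness of the extension.

We now fix $R\in\cM$ and make $V$ a module over the commutative ring $\cF[t]$ by
\[
v\cdot p=\sum_j R^jv\,p^{(j)},\qquad p=\sum_j p^{(j)}t^j .
\]

\begin{Def}\label{Deig}
For a monic irreducible $p\in\cF[t]$, let $V_p=\{v\in V\mid v\cdot p=0\}$, and let $m_R(p)$ be the dimension of $V_p$ over the field $\cF[t]/(p)$. If $m_R(p)>0$, we call $p$ an \emph{eigenvalue} of $R$ of \emph{multiplicity} $m_R(p)$. It is \emph{constant} if $p\in\cK[t]$, and \emph{multiple} if $m_R(p)\ge2$. We put $m(R)=\sup_p m_R(p)$.
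\end{Def}

For $p=t-f$ the space $V_p$ consists of the solutions of $Rv=vf$. Polynomials of higher degree account for eigenvalues that are algebraic over $\cF$. If $\cS$ acts on polynomials coefficientwise, then $(v\cS)\cdot p=(v\cdot\cS(p))\cS$. Hence
\begin{equation}\label{shiftp}
V_p\,\cS=V_{\cS^{-1}(p)} .
\end{equation}

\begin{Lem}\label{Leig}
Let $p\in\cF[t]$ be monic and irreducible.
\begin{enumerate}
\item[(i)] If $p\in\cK[t]$, then $m_R(p)=0$ when $p(R)$ is invertible, and $m_R(p)=\infty$ otherwise.
\item[(ii)] If $p\notin\cK[t]$, then $m_R(p)\deg p\le\ell$.
\item[(iii)] If $\ell=1$ and $R\notin\cK$, then $m(R)\le1$.
\item[(iv)] If the expansion in $\cS^{-1}$ of some power $R^n$, $n\ge1$, has leading term $R_0\cS^N$ with $N\ne0$ and $R_0\in GL_\ell(\cF)$, then $m(R)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Here $V_p=\ker p(R)$ is a right $\cQ$-subspace of $V$, and $\cQ$ is infinite dimensional over $\cF$.

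(ii) The shifts of $p$ are pairwise distinct, so by \eqref{shiftp} the sum $\sum_n V_p\cS^n$ is direct. Therefore an $\cF$-basis of $V_p$ is independent over $\cR$, and hence over $\cQ$. So $\dim_\cF V_p\le\ell$.

(iii) By (ii) it suffices to exclude a constant eigenvalue $p$. For such a $p$ we would have $p(R)=0$, because $\cQ$ is a skew field. The expansion of $R$ in $\cS^{-1}$ then contains no positive power of $\cS$, and its coefficient of $\cS^0$ is a root $\lambda$ of $p$. Thus $\lambda\in\cK$, $p=t-\lambda$ and $R=\lambda$, a contradiction.

(iv) For $v\neq0$ the vectors $R^{nj}v$, $j\ge0$, have distinct leading powers of $\cS$. Hence they are independent over $\cF$.
\end{proof}

We call a tensor $x\in V^{\otimes n}$ \emph{balanced} if applying $R$ to any one of its $n$ factors gives the same result.

\begin{Lem}\label{Llin}
If $n\ge2$ and there is a non-zero, totally skew-symmetric, balanced $x\in V^{\otimes n}$, then $m(R)\ge n$.
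\end{Lem}

\begin{proof}
Contract $x$ in its last $n-1$ factors with arbitrary $\cF$-linear forms on $V$. The results span a finite dimensional subspace $U\subset V$, and $x\in U^{\otimes n}$ by skew-symmetry. Since $x$ is balanced, $U$ is an $\cF[t]$-submodule.

Suppose that $m(R)<n$. By the structure theorem for finite dimensional $\cF[t]$-modules, the dual module $U^*\cong U$ is generated by $n-1$ elements $\phi_1,\dots,\phi_{n-1}$. So $U^*$ is spanned by the $t^j\phi_i$. Among any $n$ of these, two have the same index $i$, and
\[
x(t^j\phi_i,t^k\phi_i,\dots)=x(t^k\phi_i,t^j\phi_i,\dots)=-x(t^j\phi_i,t^k\phi_i,\dots).
\]
Hence $x=0$.
\end{proof}

\begin{Pro}\label{Pvan}
Let $\tau\in\cT$ satisfy $\tau(a,R^\dg b,c)=\tau(a,b,R^\dg c)$. Then $\tau=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $m(R)\le1$ and $\tau$ is skew-symmetric in $b,c$;
\item[(ii)] $m(R)\le2$ and $\tau$ is totally skew-symmetric.
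\end{enumerate}
\end{Pro}

\begin{proof}
Let $\Delta=R\otimes1-1\otimes R$, and let $\sigma$ be the transposition of the factors. Both are $\cR$-linear endomorphisms of $V\otimes V$.

(i) By Lemma \ref{Llin}, the map $(\Delta,1+\sigma):V\otimes V\to(V\otimes V)^2$ is injective. It remains injective after tensoring over $\cR$ with the flat module $V^\dg$. By \eqref{Tflat} this is the claim.

(ii) Let $W$ be the torsion submodule of the $\cF[t]$-module $V$, and let $W=\bigoplus_pW_p$ be its primary decomposition. By Lemma \ref{Leig}(i) there is no constant eigenvalue, so $\cS$ permutes the non-zero $W_p$ freely. Choose one $W_p$ in each orbit and let $U$ be their sum. Then $W=\bigoplus_nU\cS^n$.

The contractions of an element of $\ker\Delta$ in either factor span a finite dimensional submodule of $V$. Hence $\ker\Delta\subset W\otimes W$. For $p\ne q$ the operator $\Delta$ is injective on $W_p\otimes W_q$, since $p$ and $q$ are coprime. Therefore
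\[
\ker\Delta\subset Y:=\bigoplus_n(U\otimes U)\cS^n\cong(U\otimes U)\otimes_\cF\cR .
\]
By flatness, $V\otimes U\otimes U\cong Y\otimes_\cR V^\dg$ embeds in $\cT$, and its image contains $\tau$. Let $x\in V\otimes U\otimes U$ be the preimage of $\tau$.

By total skew-symmetry, $R^\dg$ can be moved between any two arguments of $\tau$. So $x$ is balanced. A non-zero polynomial in $t$ annihilates $x$ when it acts on the second factor, and hence also when it acts on the first. Thus $x\in W\otimes U\otimes U$, and comparing primary components gives $x\in U^{\otimes3}$. The embedding $U^{\otimes3}\to\cT$ commutes with permutations, so $x$ is totally skew-symmetric. By Lemma \ref{Llin}, $x=0$.
\end{proof}

\section{Nijenhuis and Hamiltonian operators}\label{S3}

\subsection{Definitions and basic identities}\label{S31}

For $A,B\in\cM_0$ we define bidifference operators $\Theta_A$ and $\Theta_{A,B}$ by
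\[
\Theta_A(a,b)=A_*[Aa]b-A_*[Ab]a,\qquad \Theta_{A+\lambda B}=\Theta_A+\lambda\Theta_{A,B}+\lambda^2\Theta_B .
\]
Following \cite{CMWa,CMW}, we call $A$ \emph{preHamiltonian} if $\Theta_A=A\omega_A$ for a skew-symmetric bidifference operator $\omega_A$. This expresses that the image of $A$ is closed under the bracket of evolutionary vector fields. Two such operators form a \emph{preHamiltonian pair} if moreover $\Theta_{A,B}=A\omega_B+B\omega_A$. (For scalar operators we allow a weaker notion in Corollary \ref{Cpre}.)

\begin{Def}
An operator $R\in\cM$ is \emph{Nijenhuis} if its torsion
\[
N(x,y)=R_*[Rx]y-R_*[Ry]x-R\bigl(R_*[x]y-R_*[y]x\bigr)
\]
vanishes, that is, if $\la a,N(x,y)\ra=0$ in $\cT$.
\end{Def}

If $R=AB^{-1}$ with $A,B\in\cM_0$, then $R_*[x]Bb=A_*[x]b-RB_*[x]b$. Hence
\begin{equation}\label{NAB}
N(Ba,Bb)=\Theta_A(a,b)-R\,\Theta_{A,B}(a,b)+R^2\Theta_B(a,b).
\end{equation}
In particular, the ratio of a preHamiltonian pair is Nijenhuis, as was shown in \cite{CMWa}. If $R\in\cM_0$ is Nijenhuis, then $R,1$ is a preHamiltonian pair, with $\omega_R(a,b)=R_*[a]b-R_*[b]a$ and $\omega_1=0$.

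Given $A,B\in\cM_0$, we define one more bidifference operator $\beta_{A,B}$ by
\[
\la x,\beta_{A,B}(a,b)\ra=\la x,B_*[Aa]b-B_*[Ab]a\ra+\la Bb,A_*[x]a\ra+\la Ab,B_*[x]a\ra .
\]
For $\ell=1$ the next definition is \cite[Definition 8]{CMW}.

\begin{Def}\label{Dham}
A skew-symmetric $K\in\cM$ is \emph{Hamiltonian} if $K=AB^{-1}$ for some $A,B\in\cM_0$ such that
\begin{equation}\label{ham}
\Theta_A=A\omega,\qquad \beta_{A,B}=B\omega
\end{equation}
for a skew-symmetric bidifference operator $\omega$. Two operators are \emph{compatible}, or form a \emph{Hamiltonian pair}, if all their $\cK$-linear combinations are Hamiltonian.
\end{Def}

The \emph{Schouten bracket} of skew-symmetric operators $K,L\in\cM$ is the totally skew-symmetric form
\[
[K,L](a,b,c)=\sum_{\rm cyc}\bigl(\la a,K_*[Lc]b\ra+\la a,L_*[Kc]b\ra\bigr)\in\cT,
\]
where the sum is over the cyclic permutations of $a,b,c$. We call a decomposition $K=AB^{-1}$ \emph{coprime} if $PA+P'B=1$ for some $P,P'\in\cM_0$. The following statement is a matrix version of \cite[Proposition 4]{CMW}, together with its converse.

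\begin{Pro}\label{Pham}
A skew-symmetric $K\in\cM$ is Hamiltonian if and only if $[K,K]=0$. In that case \eqref{ham} holds for every coprime decomposition, with $\omega=B^{-1}\beta_{A,B}$.
\end{Pro}

\begin{proof}
Let $K=AB^{-1}$ and $\beta=\beta_{A,B}$. From \eqref{leib} and $K^\dg=-K$ we get
\[
\la Ba,K_*[x]Bb\ra=\la Ba,A_*[x]b\ra+\la Aa,B_*[x]b\ra .
\]
The left hand side is skew-symmetric in $a,b$, and therefore so is $\beta$. Applying this formula to the three terms of
\[
\tfrac12[K,K](Ba,Bb,Bc)=-\la Bb,K_*[Ac]Ba\ra-\la Bc,K_*[Aa]Bb\ra+\la Bc,K_*[Ab]Ba\ra
\]
gives
\begin{equation}\label{KKAB}
\tfrac12[K,K](Ba,Bb,Bc)=-\la Bc,\Theta_A(a,b)\ra-\la Ac,\beta(a,b)\ra=-\la Bc,(\Theta_A-K\beta)(a,b)\ra .
\end{equation}
As $B$ is invertible, $[K,K]=0$ is equivalent to $\Theta_A=K\beta$. This equation follows from \eqref{ham}. Conversely, assume it and let $PA+P'B=1$. Then
\[
\omega:=B^{-1}\beta=(PA+P'B)B^{-1}\beta=P\Theta_A+P'\beta
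\]
is local, and it satisfies \eqref{ham}.

It remains to see that a coprime decomposition exists. The right $\cR$-module $\{(x,y)\in V_0\oplus V_0\mid x=Ky\}$ has rank $\ell$, and the quotient of $V_0\oplus V_0$ by it is finitely generated and torsion-free. Since $\cR$ is a left and right principal ideal domain, this module is a free direct summand. A basis of it forms the columns of a left invertible matrix with blocks $A$ and $B$, and $K=AB^{-1}$.
\end{proof}

For $R\in\cM$, let $\Lambda_R$ be the $\cK$-linear space of solutions $K\in\cM$ of \eqref{lin}. Equivalently, $K\in\Lambda_R$ means that $K$ and $RK$ are both skew-symmetric. The space $\Lambda_R$ is stable under $K\mapsto RK$.

The next proposition consists of identities of the kind used in Poisson--Nijenhuis geometry \cite{MM,KSM}, and $\mu$ is the Magri--Morosi concomitant. We prove them because we need them in $\cT$, with no Jacobi identity assumed.

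\begin{Pro}\label{Pid}
Let $R\in\cM$, $K\in\Lambda_R$ and $H=RK$. There is a form $\mu(x,b,c)\in\cT$, skew-symmetric in $b,c$, such that
\begin{gather}
[K,H](a,b,c)-\tfrac12[K,K](a,R^\dg b,c)-\tfrac12[K,K](a,b,R^\dg c)=\mu(Ka,b,c),\label{id1}\\
\mu(x,R^\dg b,c)-\mu(x,b,R^\dg c)=\la b,N(Kc,x)\ra+\la c,N(Kb,x)\ra .\label{id2}
\end{gather}
Moreover,
\begin{equation}\label{id3}
\tfrac12[H,H](a,b,c)-[K,H](R^\dg a,b,c)+\tfrac12[K,K](R^\dg R^\dg a,b,c)=\la a,N(Kc,Kb)\ra .
\end{equation}
\end{Pro}

\begin{proof}
We write $a'=R^\dg a$, so that $Ka'=RKa=Ha$, and we put
\[
\kappa(a,b;x)=\la a,K_*[x]b\ra,\qquad \eta(a,b;x)=\la a,H_*[x]b\ra,\qquad \rho(a,y;x)=\la a,R_*[x]y\ra .
\]
The forms $\kappa$ and $\eta$ are skew-symmetric in $a,b$. Together with \eqref{leib} this gives
\begin{equation}\label{L12}
\eta(a,b;x)-\kappa(a',b;x)=\rho(a,Kb;x),\qquad \eta(a,b;x)-\kappa(a,b';x)=-\rho(b,Ka;x).
\end{equation}
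In this notation the torsion is
\begin{equation}\label{Nrho}
\la a,N(y,x)\ra=\rho(a,x;Ry)-\rho(a,y;Rx)-\rho(a',x;y)+\rho(a',y;x).
\end{equation}
We define
\[
\mu(x,b,c)=\rho(c,x;Kb)-\rho(b,x;Kc)+\kappa(b,c;Rx)+\eta(b,c;x)-\kappa(b',c;x)-\kappa(b,c';x),
\]
which is skew-symmetric in $b,c$.

After cancellations, the left hand side of \eqref{id1} is
\begin{multline*}
\bigl(\eta(c,a;Kb)-\kappa(c',a;Kb)\bigr)+\bigl(\eta(a,b;Kc)-\kappa(a,b';Kc)\bigr)\\
+\kappa(b,c;Ha)+\eta(b,c;Ka)-\kappa(b',c;Ka)-\kappa(b,c';Ka).
\end{multline*}
By \eqref{L12} this equals $\mu(Ka,b,c)$.

To prove \eqref{id2}, we use \eqref{L12} to write
\begin{gather*}
\mu(x,b,c)=\rho(c,x;Kb)-\rho(b,x;Kc)+\rho(b,Kc;x)+\kappa(b,c;Rx)-\kappa(b,c';x),\\
\kappa(b',c;x)-\kappa(b,c';x)=-\rho(b,Kc;x)-\rho(c,Kb;x).
\end{gather*}
The five terms of $\mu$ contribute to $\mu(x,b',c)-\mu(x,b,c')$, in order,
\begin{gather*}
\rho(c,x;RKb)-\rho(c',x;Kb),\qquad -\rho(b',x;Kc)+\rho(b,x;RKc),\\
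\rho(b',Kc;x)-\rho(b,RKc;x),\qquad -\rho(b,Kc;Rx)-\rho(c,Kb;Rx),\\
\rho(b,RKc;x)+\rho(c',Kb;x).
\end{gather*}
By \eqref{Nrho}, their sum is the right hand side of \eqref{id2}.

Finally, the left hand side of \eqref{id3} is
\begin{multline*}
\bigl(\eta(a,b;Hc)-\kappa(a',b;Hc)\bigr)+\bigl(\eta(c,a;Hb)-\kappa(c,a';Hb)\bigr)\\
-\bigl(\eta(a',b;Kc)-\kappa(a'',b;Kc)\bigr)-\bigl(\eta(c,a';Kb)-\kappa(c,a'';Kb)\bigr).
\end{multline*}
By \eqref{L12} it equals $\rho(a,Kb;RKc)-\rho(a,Kc;RKb)-\rho(a',Kb;Kc)+\rho(a',Kc;Kb)$, which is $\la a,N(Kc,Kb)\ra$.
\end{proof}

\subsection{Operators with any number of components}\label{S32}

In this subsection $\ell$ is arbitrary, and $K$ is not assumed to be invertible.

\begin{The}\label{Tmain}
For a Nijenhuis operator $R\in\cM$ the following are equivalent:
\begin{enumerate}
\item[(i)] $R$ has no multiple eigenvalue;
\item[(ii)] every $K\in\cM$ such that $K$ and $RK$ are skew-symmetric is Hamiltonian.
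\end{enumerate}
When they hold, any two elements of $\Lambda_R$ are compatible, and $\phi(R)K\in\Lambda_R$ for all $K\in\Lambda_R$ and all rational functions $\phi\in\cK(t)$.
\end{The}

\begin{proof}
(i)$\Rightarrow$(ii). Let $K\in\Lambda_R$. Since $N=0$, identity \eqref{id2} and Proposition \ref{Pvan}(i) give $\mu=0$. Let $J_i$ be the form $[K,K]$ with $R^\dg$ substituted into its $i$-th argument. By \eqref{id1},
\[
J_2+J_3=2[K,RK].
\]
The right hand side is invariant under cyclic permutations of the arguments, while these permute $J_1,J_2,J_3$ cyclically. Hence $J_2+J_3=J_3+J_1=J_1+J_2$, and so $J_2=J_3$. Proposition \ref{Pvan}(i), applied now to $[K,K]$, gives $[K,K]=0$. By Proposition \ref{Pham}, $K$ is Hamiltonian.

Compatibility follows because $\Lambda_R$ is a linear space. By Lemma \ref{Leig}(i), $q(R)$ is invertible for every non-zero $q\in\cK[t]$. So $\phi(R)$ is defined, and $\phi(R)K=K\phi(R^\dg)$ lies in $\Lambda_R$.

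\smallskip
(ii)$\Rightarrow$(i). Suppose that $m_R(p)\ge2$. We construct a non-Hamiltonian element of $\Lambda_R$. Choose $v,w\in V_p$ independent over the field $E=\cF[t]/(p)$. Choose $\cF$-bases $e_i$ and $e^i$ of $E$ which are dual for the trace form, and put $v_i=v\cdot e_i$ and $w_i=w\cdot e^i$. Since $\sum te_i\otimes e^i=\sum e_i\otimes te^i$, the non-zero tensor
\[
x=\sum_i(v_i\otimes w_i-w_i\otimes v_i)
\]
is balanced. Therefore, for every $g\in\cF$,
\[
K_g=\sum_i\bigl(v_i\,g\,w_i^\dg-w_i\,g\,v_i^\dg\bigr)\in\Lambda_R .
\]

Take a non-zero $D\in\cR$ such that all $Dv_i$ and $Dw_i$ lie in $V_0$. The non-zero tensor $(D\otimes D)x$ corresponds to a non-zero expression $\xi(a,b)=\sum\xi^{\alpha\beta}_{ij}a^\alpha_ib^\beta_j$, which does not depend on $g$. The difference operator $P_g=DK_gD^\dg$ satisfies $\la a,P_gb\ra=\int g\,\xi(a,b)$. Fix $\gamma$ such that some $\xi^{\gamma\beta}_{ij}$ is non-zero, and take $g=u^\gamma_n$ with $n$ large. The orders of the entries of $P_g$ are bounded independently of $n$. Row $\gamma$ of $P_g$ is non-zero, because the shifts of $g$ which occur in it are algebraically independent of its other ingredients.

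Put $L=D^{-1}P_g$, so that $K_gD^\dg=L$. By \eqref{leib},
\begin{multline*}
\tfrac12[K_g,K_g](D^\dg a,D^\dg b,D^\dg c)\\
=\sum_{\rm cyc}\Bigl(\theta(a,b,c)+\smallint g\,\xi_*[Lc](a,b)-\la a,D_*[Lc]Lb\ra+\la b,D_*[Lc]La\ra\Bigr),
\end{multline*}
where $\theta(a,b,c)=\int\xi(a,b)\,\cS^n(Lc)^\gamma$. We estimate degrees by Lemma \ref{Ldeg}, with $O(1)$ denoting a quantity bounded as $n\to\infty$.

Substituting $L$ into an argument raises the degree by at most $O(1)$. Hence the last three terms, and their cyclic permutations, have degree at most $O(1)$. In $\theta(b,c,a)$ and $\theta(c,a,b)$ the operator $\cS^n$ acts on $a$ and on $b$ respectively, so these forms have degree at most $-n+O(1)$. Now choose $\beta$ with $(P_g)_{\gamma\beta}\ne0$, and set all components of $c$ other than $c^\beta$ equal to zero in $\theta(a,b,c)$. This does not raise the degree. The result is obtained from the non-zero local form $\int\xi(a,b)c^\beta$ by substituting the scalar operator $\cS^nD^{-1}(P_g)_{\gamma\beta}$ into the third argument, so its degree is $2n+O(1)$.

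For large $n$, the term $\theta(a,b,c)$ therefore has larger degree than all the others. Hence $[K_g,K_g]\ne0$.
\end{proof}

If the Hamiltonian hypothesis of \cite[Theorem 4]{CMW} is kept, then double eigenvalues are allowed.

\begin{The}\label{Ttwo}
Let $R\in\cM$ be a Nijenhuis operator with $m(R)\le2$. Let $K$ be Hamiltonian and $RK$ skew-symmetric. Then the operators $\phi(R)K$, $\phi\in\cK[t]$, are Hamiltonian and pairwise compatible. For $\ell=2$ the condition $m(R)\le2$ holds if and only if $R$ has no constant eigenvalue.
\end{The}

\begin{proof}
By \eqref{id1}, $[K,RK](a,b,c)=\mu(Ka,b,c)$. This form is totally skew-symmetric, and by \eqref{id2} it satisfies the hypothesis of Proposition \ref{Pvan}(ii). So $[K,RK]=0$, and then \eqref{id3} gives $[RK,RK]=0$. Thus $(R+\lambda)K$ is a Hamiltonian element of $\Lambda_R$ for every $\lambda\in\cK$.

By iteration, $[\phi(R)K,\phi(R)K]=0$ for every polynomial $\phi$ which splits over $\cK$. Such polynomials are Zariski dense among those of degree at most $n$, for each $n$, and the bracket is quadratic in $\phi$. So it vanishes for all $\phi$. The last statement follows from Lemma \ref{Leig}(i) and (ii).
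\end{proof}

The next two examples show that the hypothesis on $m(R)$ cannot be weakened. In both of them $R$ is a Nijenhuis difference operator, hence the ratio of the preHamiltonian pair $R,1$. In both, $K$ has constant coefficients and is therefore Hamiltonian. We write $u=u^1$.

\begin{Ex}[a constant eigenvalue]
Let $\ell=2$, $\Phi=u_2\cS-\cS^{-1}u_2$ and
\[
R=\begin{pmatrix}1&0\\ \Phi&1\end{pmatrix},\qquad K=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Then $RK$ is skew-symmetric. The expression $R_*[x]y$ depends only on $x^1$ and $y^1$, and its first component is zero. Hence $R_*[Rx]y=R_*[x]y=RR_*[x]y$ and $N=0$. However, writing $a,b,c$ for the second components of the arguments, we have
\[
[K,RK]=\sum_{\rm cyc}\smallint(ab_1-a_1b)c_2\ne0 .
\]
\end{Ex}

\begin{Ex}[a triple eigenvalue]
Let $\ell=6$, let $I$ be the $2\times2$ identity matrix, and put
\[
R=\begin{pmatrix}u&0\\1&\cS\end{pmatrix}\oplus\begin{pmatrix}u&1\\0&\cS^{-1}\end{pmatrix}\oplus\begin{pmatrix}u&0\\0&u\end{pmatrix},\qquad
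K=\begin{pmatrix}0&I\\-I&0\end{pmatrix}\oplus\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The second block of $R$ is the adjoint of the first, so $RK$ is skew-symmetric. We have $R_*[x]y=x^1\Pi y$ with $\Pi={\rm diag}(1,0,1,0,1,1)$. It follows that $N(x,y)=(u-R)(x^1\Pi y-y^1\Pi x)$. The last vector has non-zero components only in positions $3,5,6$, and on such vectors $R$ acts as $u$. So $N=0$. On the other hand,
\[
[K,RK]=\sum_{\rm cyc}\smallint c^3\,(a^1b^3-a^3b^1+a^5b^6-a^6b^5)\ne0 .
\]

We claim that $m(R)=3$. The blocks of $R$ are triangular, with diagonal entries $u$, $\cS$ and $\cS^{-1}$. The last two have no eigenvalues, by Lemma \ref{Leig}(iv). Expanding in powers of $\cS^{-1}$ shows that the only eigenvalues of the scalar operator $u$ are the $t-u_n$. By \eqref{shiftp} it is therefore enough to solve $Rv=vu$. This equation says that $v^1,v^3,v^5,v^6\in\cF$, $v^4=0$ and $v^1+\cS v^2=v^2u$. If $v^1=0$, then $v^2=0$. Otherwise we may take $v^1=1$, and the only solution in $\cF((\cS^{-1}))$ is
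\[
v^2=-\sum_{n\ge1}\cS^{-n}u^{n-1},
\]
where $u^{n-1}$ denotes a power of $u$. This series is not rational. Indeed, if $(\sum_jd^{(j)}\cS^j)v^2\in\cR$, then $\sum_jd^{(j)}(u_{-m})^{m+j-1}=0$ for all large $m$, which forces all $d^{(j)}$ to vanish. So the multiplicity is exactly $3$.
\end{Ex}

\subsection{Scalar operators and preHamiltonian pairs}\label{S33}

In this subsection $\ell=1$.

\begin{The}\label{Tscal}
Let $H,K\in\cQ$ be skew-symmetric and linearly independent over $\cK$. Then $H$ and $K$ form a Hamiltonian pair if and only if $R=HK^{-1}$ is Nijenhuis. In that case all elements of $\Lambda_R$ are Hamiltonian and pairwise compatible.
\end{The}

\begin{proof}
We have $K,H\in\Lambda_R$ and $R\notin\cK$. By Lemma \ref{Leig}(iii), $m(R)\le1$. So if $R$ is Nijenhuis, Theorem \ref{Tmain} applies. Conversely, for a Hamiltonian pair the left hand side of \eqref{id3} vanishes. Since $K$ is invertible, $N=0$.
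\end{proof}

In terms of preHamiltonian operators we obtain the following form of \cite[Theorem 4]{CMW}. It assumes nothing about the dependence of $\omega_{A+\lambda B}$ on $\lambda$.

\begin{Cor}\label{Cpre}
Let $H,K\in\cQ$ be skew-symmetric and linearly independent. Suppose that $HK^{-1}=AB^{-1}$, where $A,B\in\cR$ and $A+\lambda B$ is preHamiltonian for infinitely many $\lambda\in\cK$. Then $H$ and $K$ form a Hamiltonian pair.
\end{Cor}

\begin{proof}
We first show that $R=HK^{-1}$ has no eigenvalue. Otherwise, by Lemma \ref{Leig} and its proof, $R=vfv^{-1}$ with $0\ne v\in\cQ$ and $f\in\cF\setminus\cK$. By \eqref{lin}, the skew-symmetric operator $v^{-1}K(v^\dg)^{-1}$ commutes with $f$. Since $f_n\ne f$ for $n\ne0$, its expansion in $\cS^{-1}$ shows that it lies in $\cF$. Hence it is zero, which is impossible.

Every bidifference operator can be written uniquely as $X(a,b)=\sum_dX^{[d]}(ab_d)$ with $X^{[d]}\in\cR$. Fix $d$ and put $z=\Theta_A^{[d]}-R\Theta_{A,B}^{[d]}+R^2\Theta_B^{[d]}$. For each $\lambda$ as in the statement we have
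\[
(A+\lambda B)\,\omega^{[d]}_{A+\lambda B}=\Theta_A^{[d]}+\lambda\Theta_{A,B}^{[d]}+\lambda^2\Theta_B^{[d]} .
\]
So the order of $\omega^{[d]}_{A+\lambda B}$ is bounded independently of $\lambda$, and
\[
(R+\lambda)^{-1}z=B\omega^{[d]}_{A+\lambda B}-\Theta_{A,B}^{[d]}-(\lambda-R)\Theta_B^{[d]} .
\]
These elements lie in one finite dimensional right $\cF$-subspace of $\cQ$. Hence there is a non-trivial relation $\sum_i(R+\lambda_i)^{-1}zf^{(i)}=0$ with distinct $\lambda_i$. Clearing denominators gives $z\cdot q=0$ for the non-zero polynomial $q=\sum_if^{(i)}\prod_{j\ne i}(t+\lambda_j)$. As $R$ has no eigenvalue, $z=0$. By \eqref{NAB}, $R$ is Nijenhuis, and Theorem \ref{Tscal} applies.
\end{proof}

By \cite[Theorem 2]{CMW}, a skew-symmetric difference operator $\sum_{i\ge1}(h^{(i)}\cS^i-\cS^{-i}h^{(i)})$ is Hamiltonian if and only if it is preHamiltonian and each $h^{(i)}$ depends on $u,\dots,u_i$ only. The necessity of the last condition is also proved in \cite{DKVW}. Taking $A=H$ and $B=K$ in Corollary \ref{Cpre}, we see that for a pencil this condition is redundant.

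\begin{Cor}\label{Cloc}
Two linearly independent skew-symmetric scalar difference operators form a Hamiltonian pair if and only if they form a preHamiltonian pair.
\end{Cor}

For the ``only if'' part see Remark \ref{Rloc} below. For a single operator the condition on the coefficients is needed.

\begin{Ex}
Let $p=u_2+u_{-2}$ and $A=\frac1p(\cS-\cS^{-1})$. With $x=Aa$ and $y=Ab$ we have
\[
\Theta_A(a,b)=-\tfrac1p\bigl((x_2+x_{-2})y-(y_2+y_{-2})x\bigr)=A(x_{-1}y_1-x_1y_{-1}).
\]
So $A$ is preHamiltonian. The skew-symmetric operator $A\frac1p$ differs from $A$ by an invertible right factor, so it is preHamiltonian too. It is not Hamiltonian, because $h^{(1)}=1/(pp_1)$ depends on $u_3$.
\end{Ex}

We now show that ``Nijenhuis'' cannot be replaced by ``the ratio of a preHamiltonian pair'' in Theorem \ref{Tscal}, contrary to \cite[Theorem 5]{CMW}. The example is a constant coefficient pair written in terms of $u$ after the substitution $u_1+\frac12u^2$.

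\begin{The}\label{Tcounter}
Let $X=\cS+u$. The operators
\[
K=X^{-1}(\cS-\cS^{-1})(X^\dg)^{-1},\qquad H=X^{-1}(\cS^2-\cS^{-2})(X^\dg)^{-1}
\]
form a Hamiltonian pair. If $HK^{-1}=\tilde A\tilde B^{-1}$ with $\tilde A,\tilde B\in\cR$, then $\tilde B$ is not preHamiltonian.
\end{The}

\begin{proof}
We have $R=HK^{-1}=X^{-1}LX$ with $L=\cS+\cS^{-1}$. Since $X_*[x]y=xy$, we get $XR_*[x]y=L(xy)-x\cdot Ry$, where the dot denotes the product of functions. Using $XR=LX$, we find
\[
XN(x,y)=L(Rx\cdot y-Ry\cdot x)-L(y\cdot Rx-x\cdot Ry)=0 .
\]
By Theorem \ref{Tscal}, $H$ and $K$ form a Hamiltonian pair.

Modulo the right ideal $X\cR$ we have $\cS\equiv-u$, $\cS^2\equiv uu_{-1}$ and $\cS^{-1}\equiv-1/u_1$. Therefore
\[
LX=\cS^2+\cS u+1+\cS^{-1}u\equiv w:=uu_{-1}-u^2+1-\frac{u}{u_1} .
\]
If $R=\tilde A\tilde B^{-1}$, then $LX\tilde B=X\tilde A$, so $w\tilde B\in X\cR$. Thus $\tilde B=BC$ with $B=w^{-1}X$ and $0\ne C\in\cR$.

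Call $j-i$ the \emph{width} of a monomial $a_ib_j$. Applying a difference operator to a monomial preserves its width. We have
\[
w\,\Theta_B(a,b)=-w_*[Ba]\cdot Bb+w_*[Bb]\cdot Ba+Ba\cdot b-Bb\cdot a .
\]
The largest width in this expression is $2$, and the part of width $2$ is
\[
Z(a,b)=-\frac{uu_{-1}}{ww_{-1}}\,a_{-1}b_1+\frac{u^2}{u_1^2ww_1}\,ab_2 .
\]
Suppose that $Z=XY$ for a bidifference operator $Y$. Comparing extreme shifts gives $Y=f\,a_{-1}b_1$ for some $f\in\cF$. The coefficient of $a_{-1}b_1$ gives $f=-u_{-1}/(ww_{-1})$. Then $f_1=-u/(ww_1)$, which is not the coefficient of $ab_2$ in $Z$. So there is no such $Y$.

Now suppose that $\tilde B$ is preHamiltonian. Since
\[
\Theta_{\tilde B}(a,b)=\Theta_B(Ca,Cb)+B\bigl(C_*[\tilde Ba]b-C_*[\tilde Bb]a\bigr),
\]
we get $w\,\Theta_B(Ca,Cb)=X\tilde Y(a,b)$ for a bidifference operator $\tilde Y$. Let $C_-$ and $C_+$ be the lowest and the highest monomial of $C$. The part of largest width on the left is $Z(C_-a,C_+b)$, so this is $X$ applied to a homogeneous part of $\tilde Y$. As $C_-$ and $C_+$ are invertible in $\cR$, it follows that $Z=XY$ for some $Y$. This is a contradiction.
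\end{proof}

\begin{Rem}\label{Rloc}
The proof of \cite[Theorem 5]{CMW} writes $H=AD^{-1}$ and $K=BD^{-1}$ with a least common denominator $D$. It then takes $A+\lambda B$ and $D$ to be right coprime for infinitely many $\lambda$, and this is the step that can fail. The conclusion does hold whenever they are coprime for two values of $\lambda$. Indeed, $\omega_\lambda=D^{-1}\beta_{A+\lambda B,D}$ is affine in $\lambda$, and by Proposition \ref{Pham} it is local for these two values, hence for all $\lambda$. By \eqref{KKAB} we have $\Theta_{A+\lambda B}=(A+\lambda B)\omega_\lambda$, so $A,B$ is a preHamiltonian pair. This covers every Hamiltonian pair in which $K$ is a difference operator: take a coprime decomposition $H=AD^{-1}$ and put $B=KD$. If $H$ is a difference operator too, we may take $D=1$.
\end{Rem}

\section{Applications to integrable equations}\label{S4}

\subsection{Differential--difference equations}

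For the Adler--Postnikov equation \cite{AP}
\[
u_t=u^2(u_2u_1-u_{-1}u_{-2})-u(u_1-u_{-1}),
\]
a Nijenhuis recursion operator $R$ was constructed in \cite{CMWa}, and a Hamiltonian operator $H$ was found in \cite{CMW}. The Jacobi identity for $H$ was verified there by solving an overdetermined system of $50$ linear difference equations and checking one further identity. By Theorem \ref{Tscal}, the Jacobi identity for $H$ and for all $\phi(R)H$, $\phi\in\cK(t)$, is a consequence of the linear equations $H^\dg=-H$ and $RH=HR^\dg$.

For systems one has to check the eigenvalue condition, and Lemma \ref{Leig}(iv) can make this immediate. The Toda lattice $u_t=u(v_1-v)$, $v_t=u-u_{-1}$ has the Nijenhuis recursion operator (see \cite{KMW})
\[
R=\begin{pmatrix}u(\cS-1)v(\cS-1)^{-1}\frac1u& u(\cS+1)\\[2pt] (u\cS-\cS^{-1}u)(\cS-1)^{-1}\frac1u& v\end{pmatrix}.
\]
The leading term of $R^2$ is $R_0\cS$, where $R_0$ is triangular with both diagonal entries equal to $u$. So $R$ has no eigenvalue. By Theorem \ref{Tmain}, all rational solutions of \eqref{lin} for this $R$ are Hamiltonian and pairwise compatible.

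\subsection{Differential operators}

Now let $\cF=\cK(u^\alpha_n\mid n\ge0)$, with the derivation $\partial u^\alpha_n=u^\alpha_{n+1}$. Let $\cR=\cF[\partial]$, with $\partial^\dg=-\partial$. This is again a left and right Euclidean domain, and its skew field of fractions $\cQ$ embeds in $\cF((\partial^{-1}))$. Let $\partial$ act on tensor powers of $V$ from the right by the Leibniz rule, and define $\cT=V^{\otimes3}/V^{\otimes3}\partial$, and similarly $\cT_0$. All other definitions are unchanged. By \eqref{KKAB}, the condition $[K,K]=0$ for $K=AB^{-1}$ reads $B^\dg\Theta_A+A^\dg\beta_{A,B}=0$. This is the Jacobi identity for the non-local Poisson structures of De Sole and Kac \cite{DSK}, in the form given in \cite[equation (17)]{CarKN}.

\begin{The}\label{Tdiff}
The implication (i)$\Rightarrow$(ii) of Theorem \ref{Tmain}, and Theorem \ref{Tscal}, hold for rational differential operators.
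\end{The}

\begin{proof}
The isomorphism \eqref{Tflat} remains valid. The proofs of these two statements use the shift in only two other places: the injectivity of $\cT_0\to\cT$, and Lemma \ref{Leig}(ii).

A local form is uniquely a sum of terms $\int f\,(\partial^ia^\alpha)(\partial^jb^\beta)c^\gamma$. Its terms with maximal $i+j$ define a symbol, whose components are homogeneous polynomials in $\cF[\xi,\zeta]$. Substituting a scalar operator with leading term $d\,\partial^n$ into one of the three arguments multiplies the symbol by $d\xi^n$, $d\zeta^n$ or $d(-\xi-\zeta)^n$. These substitutions are therefore injective on $\cT_0$, and $\cT_0\to\cT$ is injective as in Lemma \ref{Ldeg}.

Next, let $p\notin\cK[t]$ be monic and irreducible, and let $\partial$ act on polynomials coefficientwise. Then $\partial(p)$ is non-zero and has smaller degree than $p$, so it is invertible modulo $p$. For $v\in V$ and $q\in\cF[t]$ we have
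\[
(v\partial^j)\cdot q=\sum_i\binom ji\bigl(v\cdot\partial^i(q)\bigr)\partial^{j-i}.
\]
Suppose that $\sum_{j\le n}v_j\partial^j=0$ with all $v_j\in V_p$. Applying $p^n$ gives $n!\,v_n\cdot\partial(p)^n=0$, so $v_n=0$. Hence the sum $\sum_jV_p\partial^j$ is direct, and $\dim_\cF V_p\le\ell$ as before.

The proofs of Lemma \ref{Leig}(i) and (iii), Lemma \ref{Llin}, Proposition \ref{Pvan}(i) and Propositions \ref{Pham} and \ref{Pid} now apply word for word, with expansions in $\partial^{-1}$. So do the proofs of the two statements in the theorem.
\end{proof}

\section{Concluding remarks}

For a Nijenhuis operator $R$, the Magri--Morosi concomitant, and after it the Schouten bracket $[K,K]$, are forms in which $R^\dg$ can be moved from one argument to another. Such forms are built from the eigenvectors of $R$. On a finite dimensional manifold there are always eigenvectors, and the eigenvalues of $HK^{-1}$ are multiple because $H$ and $K$ are skew-symmetric. This is why Theorem \ref{Tscal} has no finite dimensional counterpart. A rational difference operator, by contrast, may have no eigenvalues at all.

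We have not proved the implication (ii)$\Rightarrow$(i) of Theorem \ref{Tmain}, or Theorem \ref{Ttwo}, for differential operators. In view of Theorem \ref{Tcounter}, it would also be interesting to describe the Hamiltonian pairs whose ratio does come from a preHamiltonian pair. By \cite{Car,CMWa}, this property is necessary for the ratio to generate an infinite hierarchy of local commuting flows.

\end{document}
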